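# A short proof that Bowditch representations of the four-punctured sphere group are simple-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlich proved that an isometric action of the four-punctured sphere group on a geodesic, Gromov-hyperbolic visibility space is simple-stable if and only if the displacement of simple closed curves grows linearly with their word length. We give a short elementary proof. It uses three observations about $\mathbb Z^2$, the pigeonhole principle and the four-point inequality. It applies to every Gromov-hyperbolic metric space and gives uniform constants.

## 1. Introduction

Let $S$ be the four-punctured sphere and $\Gamma=\pi_1(S)$, with the standard free basis $a,b,c$ recalled in §2 and word metric $d_\Gamma$. Call $\gamma\in\Gamma$ *simple* if it is freely homotopic to a simple closed curve that bounds neither a disc nor a once-punctured disc. Write $\|\gamma\|$ for its cyclically reduced length and $\operatorname{Ax}(\gamma)$ for its axis in the Cayley tree.

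In a metric space $(X,d)$, put $(x|y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. The space is *$\delta$-hyperbolic* if, for all $x,y,z,w\in X$,

$$
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta. \tag{H}
$$

Equivalently,

$$
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+2\delta. \tag{H$'$}
$$

A geodesic space with uniformly thin triangles satisfies this for some $\delta$ [BH, III.H.1.22].

Fix $o\in X$, and for an isometry $g$ let $l(g)=\inf_x d(x,gx)$. A representation $\rho:\Gamma\to\operatorname{Isom}(X)$ is called

- *Bowditch* if there are $C>0$ and $D\ge0$ such that $l(\rho(\gamma))\ge\|\gamma\|/C-D$ for all simple $\gamma$;
- *simple-stable* if there is $K>0$ such that $d(\rho(g)o,\rho(h)o)\ge d_\Gamma(g,h)/K-K$ for all simple $\gamma$ and all vertices $g,h$ of $\operatorname{Ax}(\gamma)$.

The orbit map is always Lipschitz. So the second condition says exactly that its restrictions to the axes of simple elements are uniform quasi-isometric embeddings.

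**Theorem.** *Let $X$ be a $\delta$-hyperbolic metric space. A representation $\rho:\Gamma\to\operatorname{Isom}(X)$ is Bowditch if and only if it is simple-stable. The constant $K$ can be chosen to depend only on $\delta$, $C$, $D$ and*

$$
L=3\max\{1,\ d(o,\rho(a)o),\ d(o,\rho(b)o),\ d(o,\rho(c)o)\}.
$$

### Previous work

The two conditions originate in work of Bowditch [Bo] and Minsky [Mi]. For primitive elements of the free group of rank two, their equivalence was proved in $\mathbb H^3$ by Lee–Xu [LX] and by Series [Se]. Schlich [S1] proved it in geodesic hyperbolic visibility spaces. Maloni–Palesi–Tan [MPT] developed Bowditch's theory for the four-punctured sphere in $\mathrm{SL}(2,\mathbb C)$.

For geodesic visibility spaces, the equivalence in the Theorem is due to Schlich [S2, Theorem 1.1]. Hers is the only proof I know, and it is the one cited in the recent survey [CMS]. It establishes a "special-lengths" theorem on repeated subwords, using continued fractions and a case analysis of tilings. It treats unbounded partial quotients separately, using fixed points at infinity. It then runs a recursive covering by quasi-loops twice, first to confine orbits near axes and then to obtain stability.

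### What is new

The contribution is the proof, which needs none of those steps. It treats all slopes at once and uses neither the boundary of $X$ nor the Morse lemma. As by-products, the geodesic and visibility hypotheses disappear, and $K$ is uniform. The only outside input is the classical description of simple curves on $S$ by rational lines.

The idea is as follows. Simple curves are straight lines in a flat model of $S$. By pigeonhole, at some bounded scale there is *one* segment of a given slope whose image in $X$ is almost geodesic. This segment contains a copy of the initial part of the ray leaving each puncture, so these "arms" are almost geodesic too. *Every* short enough segment is, up to bounded error, part of two arms joined at a puncture. The Bowditch condition prevents the two arms from cancelling, and a local-to-global argument finishes the proof.

The flat model and the idea of exploiting repeated subwords are in [S2]. The passage from repetition to uniform growth is inspired by the uniform subadditive ergodic theorem of Damanik–Lenz [DL]. The local-to-global argument is a standard one of Gromov and Delzant (see [De]), and we include its proof.

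## 2. The flat model

Write $S=P/G$, where $P=\mathbb R^2\setminus\mathbb Z^2$ and $G=\{z\mapsto\pm z+2v: v\in\mathbb Z^2\}$. Up to homotopy, the essential simple closed curves on $S$ are exactly the images of the lines in $P$ with slope in $\mathbb Q\cup\{\infty\}$ [FM, §2.2.5]. A line of slope $k/q$, in lowest terms, closes up after the translation $(2q,2k)$.

The *grid lines* $x\in2\mathbb Z$, $y\in2\mathbb Z$ and $x+y\in2\mathbb Z$ cut the plane into triangles, each a fundamental domain for $G$. They project to three disjoint arcs that cut $S$ into a disc, and $a,b,c$ is the basis dual to these arcs, as in [S2].

Thus the universal cover $\widetilde S$ is tiled by lifted triangles, and the dual graph is the Cayley tree. Label each point of $\widetilde S$ by the element of $\Gamma$ corresponding to its tile, assigning each wall equivariantly to one of its two sides. A line in $P$ enters and leaves each triangle through different sides, so its lifts trace geodesics in the tree. In particular, the axes of simple elements are the geodesics traced by lifts of rational lines.

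Define $\varphi:\widetilde S\to X$ by sending points with label $g$ to $\rho(g)o$. For a path $\alpha$ in $P$, let $|\alpha|$ be the distance between the $\varphi$-images of the endpoints of a lift of $\alpha$. Equivariance and the triangle inequality give:

**(P1)** *The number $|\alpha|$ is independent of the lift. It is invariant under $G$, reversal, and homotopy in $P$ rel endpoints, and it is subadditive under concatenation.*

A straight path of sup-norm length $w$ meets at most $2w+3$ grid lines. Hence:

**(P2)** *For such a path $\alpha$, the endpoints of a lift have labels at distance at most $3(1+w)$, and $|\alpha|\le L(1+w)$.*

From now on, a *segment* $\sigma$ is a subset of $P$ that is the graph, over a compact interval $I$, of an affine function with slope in $[-1,1]$. Its *width* $w(\sigma)$ is the length of $I$. Two segments over the same interval are *equivalent* if no lattice point lies between them, that is, if the two functions have the same integer part at every integer of $I$.

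**(P3)** *If $\sigma$ and $\sigma'$ are equivalent, then $|\sigma|$ and $|\sigma'|$ differ by at most $8L$.*

For width less than $1$ this follows from (P2). Otherwise each end of $I$ is within $1$ of an integer of $I$. So the two segments have their ends joined by vertical paths of length at most $3$. The vertical homotopy from $\sigma$ to $\sigma'$ stays in $P$, and (P1) and (P2) apply.

Assume from now on that $\rho$ is Bowditch. The easy converse is proved at the end.

**(P4)** *If $\sigma$ is a segment of width $2q$ on a line in $P$ of slope $k/q$, in lowest terms, then $|\sigma|\ge q/C-D$.*

Indeed, the endpoints of a lift differ by a simple element $\gamma$, so $|\sigma|\ge l(\rho(\gamma))$. Also $\|\gamma\|\ge q$, because one period crosses $q$ vertical grid lines.

**Convention.** Constants implied by $O(\cdot)$ depend only on $\delta,C,D,L$. They do not depend on the parameters $\theta,T,N,m$ below.

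## 3. Three observations about the lattice

Fix an irrational $\theta\in(-1,1)$ and a real number $T\ge1$. The two *arms* at $p\in\mathbb Z^2$ are the segments

$$
R_p^\pm=\{p\pm(x,\theta x):1\le x\le T\}.
$$

All arms at points of one coset $p+2\mathbb Z^2$ are images of each other under $G$, since $G$ contains the half-turn about $p$.

Choose $\varepsilon>0$ so small that $\lfloor\theta n+\varepsilon\rfloor=\lfloor\theta n\rfloor$ for all integers $|n|\le T$. Let $\ell_p$ be the segment

$$
\ell_p(x)=p+(x,\theta x+\varepsilon),\qquad -T\le x\le T,
$$

which passes just above $p$. Its subsegments $\ell_p[1,T]$ and $\ell_p[-T,-1]$ are equivalent to the two arms at $p$.

**Lemma 1.**

(a) *Every segment of slope $\theta$ and width in $[1,T]$ is equivalent to a subsegment of some $\ell_p$.*

(b) *Let $\sigma$ be a segment of slope $\theta$ and width $4T$. For every $p\in\mathbb Z^2$, some subsegment of $\sigma$ is equivalent to an arm at a point of $p+2\mathbb Z^2$.*

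(c) *For every $t\in[1,T]$ there is an integer $q\in(t/2,t]$ such that $|\ell_p[-q,q]|\ge q/C-O(1)$ for all $p$.*

*Proof.* (a) Translate the segment downwards until it first meets a lattice point, and call that point $p$.

(b) Let $\sigma$ lie over $I$. Let $h(z)$ be the signed height of $z$ above the line containing $\sigma$; this is an affine function of $z$. Among the points of $p+2\mathbb Z^2$ lying over $I$, choose $p'$ minimizing $|h|$. The interval $I$ extends at least $2T$ to one side of $p'$. Let $R$ be the arm at $p'$ on that side.

Suppose that a lattice point $z$ lies between $R$ and $\sigma$. Then $h(z)$ is strictly between $0$ and $h(p')$. The point $2z-p'$ belongs to $p+2\mathbb Z^2$, lies over $I$, and satisfies

$$
|h(2z-p')|=|2h(z)-h(p')|<|h(p')|.
$$

This contradicts the choice of $p'$.

(c) Among reduced fractions with denominator at most $t$, let $k/q$ and $k'/q'$ be the nearest to $\theta$ on its two sides, named so that $q\ge q'$. Both lie in $[-1,1]$. The fraction $(k+k')/(q+q')$ lies strictly between them, so $q+q'>t$ and hence $q>t/2$.

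No fraction with denominator less than $q$ lies in the closed interval between $\theta$ and $k/q$. Thus $\lfloor\theta n\rfloor=\lfloor kn/q\rfloor$ for all integers $|n|<q$. The line

$$
x\mapsto p+\Big(x,\ \frac{kx}{q}+\frac1{2q}\Big)
$$

lies in $P$, and its part with $|x|\le q-\frac12$ is therefore equivalent to the corresponding part of $\ell_p$. Apply (P4) to its part with $|x|\le q$. Then use (P3), and (P2) for the end pieces of width $\frac12$. ∎

## 4. Proof of the Theorem

We first find a bounded scale at which the arms have constant speed in $X$.

**Lemma 2.** *Let $N\ge4$ be an integer and let $\theta\in(-1,1)$ be irrational. There are $m\in[1,N^{2LN}]$ and $\lambda\in[0,2L]$ such that every segment $\tau$ of slope $\theta$ satisfies*

$$
|\tau|\le\lambda w(\tau)+O(m), \tag{1}
$$

*and, with $T=Nm/4$, every subsegment $\tau$ of an arm satisfies*

$$
|\tau|=\lambda w(\tau)+O(m). \tag{2}
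$$

*Proof.* For $k\ge0$, let $\lambda_k$ be the supremum of $|\sigma|/N^k$ over all segments $\sigma$ of slope $\theta$ and width $N^k$. By (P2), $0\le\lambda_k\le2L$. So there is some $k\le2LN$ with $\lambda_{k+1}>\lambda_k-1/N$. Put $m=N^k$ and $\lambda=\lambda_k$. Cutting $\tau$ into pieces of width $m$ and one shorter piece gives (1).

By the choice of $k$, there is a segment $\sigma$ of slope $\theta$ and width $Nm=4T$ with $|\sigma|>\lambda Nm-m$. Let $\tau$ be a subsegment of $\sigma$. Applying (1) to the two remaining pieces of $\sigma$ gives

$$
|\tau|\ge|\sigma|-\lambda\big(Nm-w(\tau)\big)-O(m)\ge\lambda w(\tau)-O(m).
$$

So (2) holds for all subsegments of $\sigma$. By Lemma 1(b), every arm has a $G$-image equivalent to a subsegment of $\sigma$. By (P1) and (P3), estimate (2) therefore holds for all subsegments of arms. ∎

Next we show that two arms joined at a puncture do not cancel.

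**Lemma 3.** *There is $N_0$, depending only on $\delta,C,D,L$, with the following property. If $N\ge N_0$ in Lemma 2, then (2) holds for every segment $\tau$ of slope $\theta$ and width at most $T$.*

*Proof.* Widths less than $1$ are covered by (P2). By Lemma 1(a) and (P3), it suffices to treat subsegments of some $\ell_p$. Lift $\ell_p$ to $\widetilde S$, and let $u_x\in X$ be the $\varphi$-image of the point with parameter $x\in[-T,T]$. Lemma 2, (P2) and (P3) give

$$
d(u_x,u_y)=\lambda|x-y|+O(m)\qquad\text{whenever }xy\ge0. \tag{3}
$$

Write $\langle x,y\rangle=(u_x|u_y)_{u_0}$. For $s,t\in[0,T]$, estimate (3) gives

$$
d(u_{-s},u_t)=\lambda(s+t)-2\langle-s,t\rangle+O(m).
$$

It remains to prove that $\langle-s,t\rangle=O(m)$.

By (3) and Lemma 1(c), there is a constant $E>0$, depending only on $\delta,C,D,L$, such that

$$
\langle x,y\rangle\ge\lambda\min\{|x|,|y|\}-Em\qquad\text{whenever }xy\ge0, \tag{4}
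$$

and such that every $q$ provided by Lemma 1(c) satisfies

$$
\langle-q,q\rangle\le\lambda q-\frac q{2C}+Em. \tag{5}
$$

Put $A=1+8C(E+\delta)$ and $N_0=4A$. Then $1\le Am\le T$, so Lemma 1(c) provides $q\in(Am/2,Am]$. This $q$ satisfies $q=O(m)$ and $q/(2C)>2Em+2\delta$.

If $s<q$ or $t<q$, then

$$
\langle-s,t\rangle\le\min\{d(u_0,u_{-s}),\,d(u_0,u_t)\}\le L(1+q)=O(m).
$$

If $s,t\ge q$, two applications of (H), followed by (5), give

$$
\min\{\langle-q,-s\rangle,\ \langle-s,t\rangle,\ \langle t,q\rangle\}\le\langle-q,q\rangle+2\delta<\lambda q-Em.
$$

By (4), the first and third entries are at least $\lambda q-Em$. So the minimum is the middle entry, and $\langle-s,t\rangle<\lambda q=O(m)$. ∎

### Bowditch implies simple-stable

Let $N\ge N_0$, let $\theta\in(-1,1)$ be irrational, and take $m,\lambda,T$ from Lemma 2. Lemma 1(c) with $t=T$, combined with (1), gives

$$
\frac T{2C}\le2\lambda T+O(m).
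$$

Let $\tau$ be a segment of slope $\theta$ and width $T$, and let $\tau'$ be either half of it. By Lemma 3,

$$
|\tau|-|\tau'|\ge\frac{\lambda T}2-O(m)\ge\Big(\frac N{32C}-O(1)\Big)m.
$$

Now fix $N$, depending only on $\delta,C,D,L$, so large that the last bracket is at least $2\delta+1$.

Let $\sigma$ be a segment of slope $\theta$ and arbitrary width $w$, and put $n=\lfloor2w/T\rfloor$. Starting at one end of a lift of $\sigma$, mark $n+1$ points at horizontal spacing $T/2$. Their $\varphi$-images $v_0,\dots,v_n$ satisfy

$$
d(v_{i-1},v_{i+1})\ge\max\{d(v_{i-1},v_i),\,d(v_i,v_{i+1})\}+2\delta+1\qquad(0<i<n).
$$

Put $r_i=d(v_0,v_i)$. Applying (H′) to $(x,y,z,w)=(v_{i-1},v_i,v_{i+1},v_0)$ yields

$$
r_i+1\le\max\{r_{i-1},r_{i+1}\}.
$$

Since $r_1\ge r_0$, induction gives $r_{i+1}\ge r_i+1$ for $0<i<n$. Thus $r_n\ge n-1$. Applying (P2) to the leftover piece of $\sigma$, we get

$$
|\sigma|\ge\frac{2w}T-2-L(1+T).
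$$

The bound $T\le N^{2LN+1}$ is independent of $\theta$. Moreover, by a small perturbation, every segment is equivalent to one of irrational slope. By (P3), there is therefore $K_0$, depending only on $\delta,C,D,L$, such that

$$
|\sigma|\ge w(\sigma)/K_0-K_0\qquad\text{for every segment }\sigma. \tag{6}
$$

Finally, let $\gamma$ be simple, so that $\operatorname{Ax}(\gamma)$ is traced by a lift of a rational line. The lattice, the group $G$ and the grid are symmetric in the two coordinates, so we may assume that the slope lies in $[-1,1]$. Any two vertices $g,h$ of $\operatorname{Ax}(\gamma)$ are the labels of the endpoints of a lifted segment $\sigma$ of this line. By (P2), $w(\sigma)\ge d_\Gamma(g,h)/3-1$. Hence (6) gives

$$
d(\rho(g)o,\rho(h)o)=|\sigma|\ge\frac{d_\Gamma(g,h)}{3K_0}-\frac1{K_0}-K_0.
$$

So $\rho$ is simple-stable, with a constant depending only on $\delta,C,D,L$.

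### Simple-stable implies Bowditch

Let $\rho$ be simple-stable with constant $K$, and let $\gamma$ be simple. Put $o'=\rho(g)o$ for a vertex $g$ of $\operatorname{Ax}(\gamma)$. For every $x\in X$ and $n\ge1$,

$$
\frac{n\|\gamma\|}K-K\le d(o',\rho(\gamma)^no')\le n\,d(x,\rho(\gamma)x)+2d(x,o').
$$

Divide by $n$, let $n\to\infty$, and take the infimum over $x$. This gives $l(\rho(\gamma))\ge\|\gamma\|/K$ and completes the proof of the Theorem. ∎
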